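# A short proof that Lie algebras are assembled from lieons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinogradov's theorem says that every finite-dimensional Lie algebra over $\mathbb R$, or over an algebraically closed field of characteristic zero, is obtained from two elementary Lie algebras by repeatedly adding compatible brackets. We give a short proof. We grade the algebra by $\mathbb R/\mathbb Z$ and split its bracket according to whether adding degrees produces a carry. Over algebraically closed fields the only structure theorem needed is Engel's, so the result extends to every characteristic. The real case needs one further lemma.

## 1. The theorem

All vector spaces are finite-dimensional. Two Lie brackets on a vector space $V$ are *compatible* if their sum is a Lie bracket. A *lieon* is a bracket that makes $V$ the direct sum of an abelian Lie algebra with either the nonabelian 2-dimensional algebra or the 3-dimensional Heisenberg algebra.

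The *assembled* brackets on $V$ form the smallest class that contains the lieons and contains every finite sum of pairwise compatible members. The zero bracket counts as the empty sum. Zero summands can always be deleted, so a nonzero bracket is assembled exactly when it can be "completely disassembled" in the sense of [V1]. When $\dim V\ge2$, the zero bracket is also a lieon plus its negative.

The definition gives at once:

> $(*)$ A Lie bracket that is the sum of two assembled brackets is assembled.

**Theorem.** *Let $k$ be $\mathbb R$ or an algebraically closed field of any characteristic. Every Lie bracket on a finite-dimensional vector space over $k$ is assembled.*

### Previous results

For $\mathbb R$ and for algebraically closed fields of characteristic zero, this is the main theorem of Vinogradov [V1, Theorems 5.1 and 5.2], published in [V2]. I know of no other proof.

The argument in [V1] reduces to abelian extensions of simple algebras by Levi's theorem. It constructs involutions from 3-dimensional simple subalgebras, which it finds using Morozov's lemma and a theory of "simplest" Lie algebras. It then lifts these involutions to modules. Over $\mathbb R$ the lifting requires a graded algebra of "splitting operators", Frobenius' classification of real division algebras, and a further eigenvalue analysis. The case of positive characteristic is posed as a question in [V1, §10].

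### What is new

1. **Algebraically closed fields.** The proof works directly on the given algebra, using the generalized eigenspaces of one operator $\operatorname{ad}x$. It needs no Levi decomposition, no $\mathfrak{sl}_2$-triples and no representation theory.
2. **Positive characteristic.** The same proof answers Vinogradov's question for algebraically closed fields.
3. **The real field.** One lemma, which writes down the required involutions, replaces the theories of simplest algebras and splitting operators. It also avoids an incorrect step in [V1]; see §5.

### Borrowed ideas

The solvable case, the induction on the dimension of the semisimple part, the reduction to abelian extensions in §4, and the use of parities of $\mathfrak{sl}_2$-weights come from [V1].

Compatible brackets attached to $\mathbb Z/m$-gradings go back to Golubchik and Sokolov [GS]; see also [P]. Panyushev and Yakimova describe the two summands and note that one is nilpotent [PY1, §2]. Lemma 1 is a form of this known construction, which [PY2] places in a general framework.

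No result of these papers is assumed below. We use only textbook facts, stated where they are needed.

## 2. Splitting a bracket

In this section $k$ is any field and $\mathfrak g=(V,\mu)$ is a Lie algebra over $k$.

**Lemma 1.** *Suppose that $V=\bigoplus_{a\in\mathbb R}V_a$ and $\mu(V_a,V_b)\subset V_{a+b}\oplus V_{a+b-1}$ for all $a,b$. Write $\mu=\mu_0+\mu_1$ with $\mu_j(V_a,V_b)\subset V_{a+b-j}$. Then $\mu_0$ and $\mu_1$ are Lie brackets.*

*Proof.* Both maps are alternating. Write the Jacobi identity for $\mu$ on three homogeneous vectors whose degrees add up to $c$. Its component in $V_c$ is the Jacobi identity for $\mu_0$. Its component in $V_{c-2}$ is the Jacobi identity for $\mu_1$. ∎

For example, let $V=A\oplus I$, where $A$ is a subalgebra and $I$ is an ideal. Taking $V_0=A$ and $V_1=I$ gives $\mu=\mu_0+\mu_1$ with

$$
(V,\mu_0)=A\ltimes I_{\rm ab},\qquad (V,\mu_1)=A_{\rm ab}\times I. \tag{1}
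$$

The subscript "ab" means that the bracket within that factor is replaced by zero.

**Lemma 2.** *Every solvable bracket is assembled.*

*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. Choose a hyperplane $I$ containing $[\mathfrak g,\mathfrak g]$ and a vector $x\notin I$. Then $I$ is an ideal, and we apply (1) with $A=kx$.

The bracket of $I$ is assembled by induction. Adjoining a central line preserves lieons, sums and compatibility, so $\mu_1$ is assembled.

For any $T\in\operatorname{End}(I)$, the rules

$$
\nu_T(x,v)=Tv\quad(v\in I),\qquad \nu_T(I,I)=0
$$

define a Lie bracket on $V$. It depends linearly on $T$, so all these brackets are pairwise compatible. Fix a basis $(e_i)$ of $I$. If $T$ has just one nonzero matrix entry, the only nonzero product of basis vectors is $\nu_T(x,e_j)=-\nu_T(e_j,x)=ce_i$. This is a lieon, of the first kind if $i=j$ and of the second kind otherwise. Hence every $\nu_T$ is assembled, and $\mu_0$ is one of them. Now apply $(*)$. ∎

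Let $\mathfrak r$ be the radical of $\mathfrak g$, that is, its largest solvable ideal. Put

$$
d(\mu)=\dim V/\mathfrak r .
$$

Call a Lie algebra grading $V=\bigoplus_{a\in\mathbb R/\mathbb Z}V_a$ *reducing* if $V_0+\mathfrak r\ne V$.

**Lemma 3.** *If $\mu$ has a reducing grading, then $\mu=\mu_0+\mu_1$ for Lie brackets satisfying $d(\mu_0)<d(\mu)$ and $d(\mu_1)<d(\mu)$.*

*Proof.* Represent the degrees by numbers in $[0,1)$, and put $V_a=0$ for all other real $a$. Then Lemma 1 applies. On $V_a\times V_b$ the bracket $\mu$ goes entirely to $\mu_0$ if $a+b<1$, and entirely to $\mu_1$ if $a+b\ge1$.

A finite-dimensional Lie algebra graded by positive real numbers is nilpotent. Giving $V_a$ the degree $1-a>0$ defines such a grading for $\mu_1$, because

$$
(1-a)+(1-b)=1-(a+b-1).
$$

Thus $d(\mu_1)=0$, while $d(\mu)>0$ because $\mathfrak r\neq V$.

The projection $(V,\mu_0)\to(V_0,\mu)$ is a homomorphism. Its kernel $\bigoplus_{a>0}V_a$ is positively graded, hence nilpotent. The preimage of $V_0\cap\mathfrak r$ is therefore a solvable ideal for $\mu_0$. It follows that

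$$
d(\mu_0)\le\dim V_0/(V_0\cap\mathfrak r)=\dim (V_0+\mathfrak r)/\mathfrak r<d(\mu).\qquad ∎
$$

## 3. Algebraically closed fields

**Lemma 4.** *Let $x\in\mathfrak g$, and let $\lambda_0$ be an eigenvalue of $\operatorname{ad}x$ on $\mathfrak g/\mathfrak r$. Then $\mathfrak g$ has a reducing grading in each of the following cases:*

* *(a) $k$ is algebraically closed and $\lambda_0\neq0$;*
* *(b) $k=\mathbb R$ and $\lambda_0\in\mathbb C$ has nonzero real part.*

*Proof.* (a) Let $V^\lambda$ be the generalized eigenspaces of the derivation $D=\operatorname{ad}x$. They satisfy $[V^\lambda,V^\kappa]\subset V^{\lambda+\kappa}$, because

$$
(D-\lambda-\kappa)^N[u,v]=\sum_{j=0}^N\binom Nj\,[(D-\lambda)^ju,\,(D-\kappa)^{N-j}v].
$$

Choose an additive map $f:k\to\mathbb R/\mathbb Z$ with $f(\lambda_0)\ne0$. To get one, take a linear functional $\ell$ from $k$ to its prime field with $\ell(\lambda_0)=1$. Put $f=\ell/2 \bmod 1$ in characteristic zero, and $f=\ell/p\bmod 1$ in characteristic $p$. Then

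$$
V_a=\bigoplus_{f(\lambda)=a}V^\lambda
$$

is a grading. The number $\lambda_0$ is an eigenvalue of $D$ on $V/\mathfrak r$ but not on $V_0$. So $V_0$ does not map onto $V/\mathfrak r$, and the grading is reducing.

(b) Make the same construction in $\mathfrak g_{\mathbb C}$ with $f(\lambda)=\operatorname{Re}\lambda/(2\operatorname{Re}\lambda_0)\bmod1$. Since $f(\bar\lambda)=f(\lambda)$, each component is stable under complex conjugation. The grading therefore comes from a grading of $\mathfrak g$, which is reducing for the same reason. ∎

Engel's theorem says that a Lie algebra over any field is nilpotent if all its operators $\operatorname{ad}x$ are nilpotent [H, §3.2].

**Proof of the Theorem for algebraically closed $k$.** We use induction on $d(\mu)$. The case $d(\mu)=0$ is Lemma 2. If $d(\mu)>0$, then $\mathfrak g/\mathfrak r$ is not solvable, so by Engel's theorem some $\operatorname{ad}x$ has a nonzero eigenvalue on it. By Lemmas 4 and 3, $\mu$ is the sum of two Lie brackets with smaller $d$. These are assembled by induction, and $\mu$ is assembled by $(*)$. ∎

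## 4. The real field

We use three textbook facts; see [H] and [K].

* **Levi's theorem.** A real Lie algebra is the semidirect product of a semisimple subalgebra and its radical. A semisimple Lie algebra is a direct product of simple ones.
* **Roots.** A real semisimple Lie algebra $\mathfrak s$ has a subalgebra $\mathfrak t$ such that $\mathfrak t_{\mathbb C}$ is a Cartan subalgebra of $\mathfrak s_{\mathbb C}$. The roots span $\mathfrak t_{\mathbb C}^*$ and form a reduced root system. For each root $\alpha$, the coroot $h\in\mathfrak t_{\mathbb C}$ and the root spaces of $\pm\alpha$ span a copy of $\mathfrak{sl}_2(\mathbb C)$. The element $h$ acts diagonalizably with integer eigenvalues on every $\mathfrak s_{\mathbb C}$-module, and $\beta(h)=2(\beta,\alpha)/(\alpha,\alpha)$ for every root $\beta$.
* **Rank one.** The real forms of $\mathfrak{sl}_2(\mathbb C)$ are $\mathfrak{sl}_2(\mathbb R)$ and $\mathfrak{su}(2)$. Every $\mathfrak{su}(2)$-module integrates to the compact group $SU(2)$, whose irreducible complex representations are the symmetric powers $S^m\mathbb C^2$.

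**Lemma 5.** *Let $\mathfrak s$ be a real simple Lie algebra and $M$ a real $\mathfrak s$-module, regarded as an abelian Lie algebra. Then $\mathfrak g=\mathfrak s\ltimes M$ has a reducing grading.*

*Proof.* The radical of $\mathfrak g$ is $M$. By Lemma 4(b), we may assume that for every $x\in\mathfrak s$ all eigenvalues of $\operatorname{ad}x$ on $\mathfrak s$ lie in $i\mathbb R$.

It suffices to find an automorphism $\sigma$ of $\mathfrak g$ with $\sigma^2=1$ that acts nontrivially on $\mathfrak g/M$. Its $+1$ and $-1$ eigenspaces, placed in degrees $0$ and $\frac12$, then form a reducing grading.

*Step 1: a coroot gives $\sigma$ unless $\mathfrak s\cong\mathfrak{su}(2)$.* Let $\alpha$ be a root of maximal length and $h$ its coroot. All roots are imaginary on $\mathfrak t$ and real on $h$, so $ih\in\mathfrak t$. Therefore

$$
\sigma=\exp\big(\pi\operatorname{ad}(ih)\big)
$$

is an automorphism of the real algebra $\mathfrak g$. Since $\operatorname{ad}h$ is diagonalizable on $\mathfrak g_{\mathbb C}$ with integer eigenvalues, $\sigma^2=1$.

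On the root space of $\beta$, the map $\sigma$ acts by $(-1)^{\beta(h)}$. For $\beta\ne\pm\alpha$, the Cauchy–Schwarz inequality gives $|\beta(h)|<2$. So we are done unless every such $\beta$ is orthogonal to $\alpha$.

In that case the vectors $\beta\pm\alpha$ are too long to be roots. The copy of $\mathfrak{sl}_2(\mathbb C)$ attached to $\alpha$ then commutes with all the other root spaces, so it is an ideal of $\mathfrak s_{\mathbb C}$. Complex conjugation preserves this ideal, since it negates $h$ and exchanges the root spaces of $\pm\alpha$. As $\mathfrak s$ is simple, the ideal is all of $\mathfrak s_{\mathbb C}$. Our assumption on eigenvalues excludes $\mathfrak{sl}_2(\mathbb R)$, so $\mathfrak s\cong\mathfrak{su}(2)$.

*Step 2: $\mathfrak s=\mathfrak{su}(2)$.* We claim that the action of $SU(2)$ on $M$ extends to $U(2)$. Given this, put $u=\operatorname{diag}(1,-1)\in U(2)$. Then

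$$
\sigma(x,v)=(uxu^{-1},\,uv)\qquad(x\in\mathfrak s,\ v\in M)
$$

is the required involution.

To prove the claim, choose an invariant inner product on $M$. By complete reducibility we may assume that $M$ is irreducible, so that $-1\in SU(2)$ acts as $1$ or as $-1$. In the first case, extend the action by letting the scalar matrices of $U(2)$ act trivially.

In the second case, take an irreducible complex submodule $L\subset M_{\mathbb C}$. Then $L\cong S^m\mathbb C^2$ with $m$ odd. The determinant on $\mathbb C^2$ induces a nonzero invariant skew form on $L$, so by Schur's lemma $L$ has no nonzero invariant symmetric bilinear form. But $M_{\mathbb C}$ has one, namely the complexified inner product. Hence $L\ne M_{\mathbb C}$, and the submodule $L\cap M$ of $M$ is proper and therefore zero. Taking imaginary parts now gives an injective map of real modules $L\to M$, which is onto by irreducibility. Thus $M$ is $S^m\mathbb C^2$ regarded as a real module, and $U(2)$ acts on it. ∎

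Both ingredients are classical. The involution in Step 1 is the one that defines Wolf's quaternionic symmetric spaces [W], and Step 2 uses the Frobenius–Schur argument.

**Proof of the Theorem for $k=\mathbb R$.** Again we use induction on $d(\mu)$, starting from Lemma 2. Suppose $d(\mu)>0$. By Levi's theorem, $V=\mathfrak s\oplus I$ with $\mathfrak s$ a simple subalgebra and $I$ an ideal containing $\mathfrak r$. Split $\mu=\mu_0+\mu_1$ as in (1).

The algebra $(V,\mu_1)=\mathfrak s_{\rm ab}\times I$ has the solvable ideal $\mathfrak s_{\rm ab}\times\mathfrak r$. So $d(\mu_1)<d(\mu)$, and $\mu_1$ is assembled by induction.

The algebra $(V,\mu_0)=\mathfrak s\ltimes I_{\rm ab}$ has $d(\mu_0)=\dim\mathfrak s\le d(\mu)$. By Lemmas 5 and 3, $\mu_0$ is the sum of two Lie brackets with $d<d(\mu)$. These are assembled by induction. Applying $(*)$ twice shows that $\mu_0$, and then $\mu$, is assembled. ∎

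## 5. Why the choice of involution matters

The proof of [V1, Theorem 5.2] starts, in the compact case, from an arbitrary subalgebra isomorphic to $\mathfrak{so}(3)$. It argues that the associated involution of $\mathfrak s$ lifts to an involution of each irreducible module. This can fail.

Take $\mathfrak s=\mathfrak{so}(8)$ and $M=\mathbb R^8=\mathbb H^2$, and let the subalgebra consist of left multiplications by imaginary quaternions. The associated involution, the "second d-pair" of [V1], is conjugation by $J$, where $J$ is left multiplication by $\mathbf i$. Only real scalars commute with $\mathfrak{so}(8)$ on $\mathbb R^8$. So every lift has the form $cJ$ with $c\in\mathbb R$, and $(cJ)^2=-c^2\ne1$.

The step that fails is the equality $\dim\boldsymbol W_1=\dim\boldsymbol W_2$ in that proof. In this example one of the two spaces is $M$ and the other is zero. I have checked this point only against the 2012 text. Lemma 5 avoids the problem because the integrality of a coroot gives $\sigma^2=1$ on all modules at once.
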